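# A short proof that Δ⁰₂ strongly hyperhyperimmune sets can have upper density close to 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astor proved, by a finite-injury construction relative to $\emptyset'$, that for every $\varepsilon>0$ there is a $\Delta^0_2$ strongly hyperhyperimmune set of upper density at least $1-\varepsilon$. We define such a set explicitly and verify its properties in three short paragraphs. The set is truth-table reducible to $\emptyset'$, which is optimal in the Ershov hierarchy.

## 1. Introduction

For $X\subseteq\omega$ and $n\ge1$, let $\rho_n(X)=|X\cap[0,n)|/n$. The *upper density* of $X$ is $\overline\rho(X)=\limsup_n\rho_n(X)$. A *weak array* is a uniformly c.e. sequence $(V_i)_{i\in\omega}$ of pairwise disjoint sets, which may be infinite. A set $A$ is *strongly hyperhyperimmune* (*shh-immune*) if it is infinite and every weak array has a member disjoint from $A$.

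**Previous results.** Downey, Jockusch and Schupp [4, Theorem 6.5] showed that no shh-immune set has upper density $1$. Using Mathias forcing, they also constructed shh-immune sets with upper density arbitrarily close to $1$. Astor showed that such sets exist below $\emptyset'$.

**Theorem** (Astor [2, Section 3]). *For every $\varepsilon>0$ there is a $\Delta^0_2$ shh-immune set $A$ with $\overline\rho(A)\ge1-\varepsilon$.*

This is the main construction of [2], and the hard step in its classification of intrinsic density $0$ among the immunity properties. Astor's proof, based on an approach suggested by Hirschfeldt, is to my knowledge the only one in the literature. It is a $\emptyset'$-oracle priority argument of several pages. Each requirement maintains a chosen member of an array, a restraint set, and a c.e. set of lengths at which the chosen member is known to be sparse. These sets of lengths must be kept nested while requirements are injured, deactivated and restarted.

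**What is new.** Section 2 proves the full theorem from the definitions. The set $A$ is a union of finite blocks, each defined outright and without reference to the others. There is no stage-by-stage construction, forcing or auxiliary existence theorem. The proof also gives $A\le_{tt}\emptyset'$, which is not stated in [2] (Section 3). For completeness, Section 4 derives Astor's classification.

**Borrowed ideas.** Omitting a sparse member of each array is the strategy of [4] and [2]. Certifying sparseness by maximizing over a $\Sigma^0_1$ condition is an idea from [2]. Maximizing lexicographically is the idea behind Friedberg's $e$-states [5]. The regrouping of an array at the end of the proof is standard.

## 2. Proof of the theorem

We may assume that $\varepsilon$ is rational and less than $1$. Let $(\varphi_e)$ be the standard list of partial computable functions, and put
$$
U_{e,k}=\{x:\varphi_e(x){\downarrow}=k\},\qquad \delta_e=2^{-e-1}\varepsilon .
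$$
Call a string $\sigma\in\omega^s$ *admissible* if there is an $n>s^2$, called a *witness*, such that
$$
\rho_n(U_{e,k})>\delta_e\qquad\text{for all } e<s \text{ and all } k<\sigma(e). \tag{1}
$$
Condition (1) is $\Sigma^0_1$ in $(\sigma,n)$, since it says that enough numbers below $n$ enter each of finitely many c.e. sets. It implies $\sigma(e)\le1/\delta_e$, because $U_{e,0},U_{e,1},\dots$ are disjoint. It holds vacuously for a string of zeros.

So for each $s\ge1$ there is a **lexicographically greatest** admissible string $\sigma_s$ of length $s$. Let $n_s$ be the first witness for $\sigma_s$ found by a fixed effective search, and define
$$
B_s=[s,n_s)\setminus\bigcup_{e<s}U_{e,\sigma_s(e)},\qquad A=\bigcup_{s\ge1}B_s .
$$

**$A$ is $\Delta^0_2$.** Given $s$, the oracle $\emptyset'$ finds $\sigma_s$ by testing the finitely many $\sigma\in\omega^s$ with $\sigma(e)\le1/\delta_e$ for all $e<s$. It then computes $n_s$ and $B_s$. Finally, $x\in A$ if and only if $x\in B_s$ for some $s\le x$.

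**$A$ has upper density at least $1-\varepsilon$.** For each $e<s$ we have $\rho_{n_s}(U_{e,\sigma_s(e)})\le\delta_e$. Otherwise, adding $1$ to $\sigma_s(e)$ would give a greater admissible string, with the same witness. Hence
$$
\rho_{n_s}(A)\ \ge\ \rho_{n_s}(B_s)\ \ge\ 1-\frac{s}{n_s}-\sum_{e<s}\delta_e\ >\ 1-\frac1s-\varepsilon .
$$
Since $n_s\to\infty$, we get $\overline\rho(A)\ge1-\varepsilon$. In particular, $A$ is infinite.

**$A$ is shh-immune.** Let $(V_i)$ be a weak array. The map sending each $x\in V_{\langle k,j\rangle}$ to $k$ is a partial computable function $\varphi_e$, so $U_{e,k}=\bigcup_jV_{\langle k,j\rangle}$ for all $k$. Initial segments of admissible strings are admissible, with the same witness, so $\sigma_{s+1}{\restriction}s\le_{\rm lex}\sigma_s$. Thus the strings $\sigma_s{\restriction}(e+1)$, for $s>e$, form a lexicographically nonincreasing sequence in a finite set. It follows that $\sigma_s(e)$ has a constant value $k$ for all large $s$. Then $U_{e,k}$ meets only finitely many of the finite sets $B_s$, so $A\cap U_{e,k}$ is finite. Therefore $A$ misses one of the infinitely many disjoint sets $V_{\langle k,j\rangle}\subseteq U_{e,k}$. ∎

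**Comparison with the original proof.** Three changes remove the machinery of [2].

- We ask only that some member of each array have *finite* intersection with $A$. A change of choice therefore needs no repair and no fresh member disjoint from the part of $A$ already built.
- The first $s$ arrays are all measured at the single length $n_s$, so there are no sets of lengths to synchronize.
- One lexicographic maximum gives both the sparseness of the omitted sets and the convergence of the choices. All that remains of the priority argument is the inequality $\sigma_{s+1}{\restriction}s\le_{\rm lex}\sigma_s$.

## 3. The complexity of the set

**Corollary 1.** *The set $A$ of Section 2 satisfies $A\le_{tt}\emptyset'$, and so is $\omega$-c.e.*

*Proof.* Let $w(\sigma)$ be the witness returned by the fixed search. The function $w$ is partial computable and is defined exactly on the admissible strings. Given $x$, consider each $s$ with $1\le s\le x$ and each $\sigma\in\omega^s$ with $\sigma(e)\le1/\delta_e$ for all $e<s$. Ask three $\Sigma^0_1$ questions:

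1. Is $w(\sigma)$ defined?
2. Is $w(\sigma)$ defined and greater than $x$?
3. Is $x\in\bigcup_{e<s}U_{e,\sigma(e)}$?

This finite list of questions is computable from $x$. We have $x\in A$ exactly when, for some such $s$, the lexicographically greatest $\sigma\in\omega^s$ with answer "yes" to question 1 has answer "yes" to question 2 and "no" to question 3. This is a truth-table reduction. Evaluating it on the stages of an enumeration of $\emptyset'$ approximates $A(x)$ with at most one change per question, so $A$ is $\omega$-c.e. ∎

The level $\omega$ cannot be lowered. Every shh-immune set is hyperhyperimmune, which is the same property restricted to weak arrays of finite sets. For finite $m$, every $m$-c.e. hyperhyperimmune set is co-c.e. [1], and every co-c.e. hyperhyperimmune set has density $0$ [4, Section 6].

## 4. The place of intrinsic density 0

Nothing in this section is needed for the theorem. A set $X$ has *intrinsic density $0$* if $\overline\rho(\pi(X))=0$ for every computable permutation $\pi$. An infinite set $X=\{x_0<x_1<\cdots\}$ is:

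- *cohesive* (*r-cohesive*) if no c.e. (computable) set splits it into two infinite parts;
- *quasicohesive* if it is a finite union of cohesive sets;
- *dense immune* if $n\mapsto x_n$ eventually exceeds every computable function;
- *hyperimmune* if every computable sequence of disjoint finite sets, given by canonical indices, has a member disjoint from $X$;
- *immune* if it has no infinite computable subset.

**Corollary 2** (Astor [2]).

(a) *All r-cohesive, quasicohesive and dense immune sets have intrinsic density $0$.*

(b) *Some $\Delta^0_2$ shh-immune set does not have intrinsic density $0$.*

(c) *Every infinite set of intrinsic density $0$ is immune.*

(d) *Some infinite $\Delta^0_2$ set of intrinsic density $0$ is not hyperimmune.*

The arguments for (a) and (c) are essentially those of [2], where the r-cohesive case is credited to Jockusch. The argument for (d) uses the trace-avoidance idea of [3].

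*Proof.* Let $\pi$ be any computable permutation. Suppose that
$$
\pi(x_n)\ge n^2\quad\text{for all large } n. \tag{2}
$$
Then $\pi(X)$ has at most $\sqrt N+O(1)$ elements below $N$, and so has density $0$.

(a) If $X$ is r-cohesive, then for each $m\ge1$ all but finitely many elements of $\pi(X)$ lie in one residue class modulo $m$. So $\overline\rho(\pi(X))\le1/m$ for all $m$. The quasicohesive case follows by taking finite unions. If $X$ is dense immune, then $x_n>\max\pi^{-1}([0,n^2])$ for all large $n$, which gives (2).

(b) Apply the theorem with $\varepsilon=1/2$.

(c) An infinite set that is not immune contains an infinite, coinfinite computable set. Some computable permutation maps that subset onto the nonsquares, which have density $1$.

(d) Let $x_n$ be the least element of $[n^4,(n+1)^4)$ that is not a value $\varphi_e(y)$ with $e<n$ and $y<n^2$. At most $n^3$ numbers are excluded, so $x_n$ exists, and $\emptyset'$ computes it. The $\Delta^0_2$ set $X=\{x_n:n\in\omega\}$ meets each of these intervals, so it is not hyperimmune. Choosing $e$ with $\varphi_e=\pi^{-1}$ gives (2). ∎

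In the standard hierarchy [2, Figure 1], every property either implies one of those in (a) or is implied by shh-immunity. Moreover, every property other than immunity implies hyperimmunity. So Corollary 2 decides every implication between intrinsic density $0$ and a property in that hierarchy, both for arbitrary sets and for $\Delta^0_2$ sets.
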